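\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\bM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\title{Cocycle expansion, linear isoperimetric inequalities, and the middle dimension of hyperbolic manifolds}
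\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kielak and Nowak showed that a residual tower of covers of an $n$-manifold can be an $(n-2)$-cocycle expander only if the fundamental group is hyperbolic, and left the hyperbolic case open. For normal towers and coefficients in $\Z$, $\Q$ or $\R$, we show that the group must also be virtually cyclic or have positive first $\ell^2$-Betti number. This excludes every closed hyperbolic manifold of dimension at least three. For real chains, we show that hyperbolic $n$-manifolds of large injectivity radius satisfy no uniform linear isoperimetric inequality in any dimension $1\le k<n/2$. For $k\ge n/2$ we prove such an inequality from spectral gaps alone, with no dependence on the volume. The same argument gives a uniform inequality in codimension three for all closed Cayley hyperbolic manifolds.
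\end{abstract}

In hyperbolic space, every cycle of positive dimension bounds a chain of at most proportional volume. It is much less clear when a sequence of closed manifolds converging to hyperbolic space inherits this inequality with a uniform constant. For hypersurfaces, this happens exactly when the sequence is an expander family. In higher codimension it is the geometric form of coboundary expansion, which has been used to prove waist inequalities and to study torsion in homology; see \cite{Gromov10,KN,BS24,FL,Zung}.

We begin with curves. Let $M$ be a closed oriented PL triangulated $n$-manifold with fundamental group $\Gamma$. A \emph{residual tower} is the sequence of covers $M_i$ given by a decreasing chain of finite index normal subgroups $\Gamma_i$ with trivial intersection. Let $\cA$ be a nontrivial abelian group, and write $|c|$ for the number of cells in the support of a chain or cochain $c$. The tower is an \emph{$(n-2)$-cocycle expander over $\cA$} if there is a constant $C$ such that
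$$\min_{c'\in Z^{n-2}(M_i;\cA)}|c-c'|\le C\,|dc|\qquad\text{for all $i$ and all }c\in C^{n-2}(M_i;\cA).$$
It is a \emph{coboundary expander} if also $H^{n-2}(M_i;\cA)=0$. By Poincar\'e duality, cocycle expansion is a uniform linear filling inequality for 1-boundaries.

Kielak and Nowak \cite{KN} ask when a tower is such an expander, and prove that $\Gamma$ must be Gromov hyperbolic. Their proof lifts the inequality to the universal cover, so it gives no information when $M$ is hyperbolic. Our first result covers that case.

\begin{thm}[cf.\ Theorem \ref{thm:curves}]\label{thm:A}
Suppose that $\Gamma$ is not virtually cyclic and that a residual tower $(M_i)$ is an $(n-2)$-cocycle expander over $\cA$.
\begin{enumerate}
\item If $\cA$ has unbounded exponent, for instance if $\cA$ is $\Z$, $\Q$, $\R$ or $\R/\Z$, then $b_1^{(2)}(\Gamma)>0$.
\item If $\cA$ has an element of prime order $p$, then $\liminf_i b_1(M_i;\F_p)/[\Gamma:\Gamma_i]>0$.
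\end{enumerate}
\end{thm}

Expanding towers of surfaces show that both conclusions can occur. In higher dimensions we obtain the following.

\begin{cor}\label{cor:A}
Suppose that $M$ is hyperbolic of dimension $n\ge3$, or is an aspherical 3-manifold, or has infinite fundamental group with property (T). Then no residual tower of $M$ is an $(n-2)$-cocycle expander over a group of unbounded exponent. No residual tower of an aspherical 3-manifold is a 1-coboundary expander over any nontrivial abelian group.
\end{cor}

For cycles of higher dimension we use real coefficients and mass. Given a closed oriented Riemannian $n$-manifold $M$ and $1\le k\le n-1$, put
$$h_k(M)=\inf_{z}\frac{\bM(z)}{\Fill(z)},\qquad \Fill(z)=\inf\{\bM(S):\partial S=z\},$$
where $z$ runs over the nonzero real $k$-boundaries of finite mass. Then $h_{n-1}$ is Cheeger's constant, and $h_1$ is the version for currents of the constant of Boulanger and Courtois \cite{BoCo}. Below the middle dimension, a large injectivity radius forces $h_k$ to be small.

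\begin{thm}\label{thm:B}
Let $1\le k<n/2$. There are constants $C$ and $R_0$, depending only on $n$, with the following property. If a closed oriented hyperbolic $n$-manifold $M$ has injectivity radius at least $R\ge R_0$ on at least half of its volume, then
$$h_k(M)\le\begin{cases}CR^2\exp\left(-\dfrac{n-1-2k}{n+1-2k}\,R\right)&\text{if }k<(n-1)/2,\\[2mm] CR^{-1/2}\log R&\text{if }k=(n-1)/2.\end{cases}$$
\end{thm}

From the middle dimension on, the situation is different. Write $\lambda_1(M)$ for the first positive eigenvalue on functions and $\lambda_k^*(M)$ for the first eigenvalue on coexact $k$-forms. Buser's inequality \cite{Buser} bounds $h_{n-1}$ from below in terms of $\lambda_1$. The comparisons between $\lambda_1^*$ and filling constants of curves in \cite{LS,Rudd21,BoCo,Rudd26} all depend on the volume or the diameter. The next theorem depends on neither, nor on the injectivity radius.

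\begin{thm}[cf.\ Theorem \ref{thm:buser}]\label{thm:C}
Let $n/2\le k\le n-1$ and $\e>0$. There is $c=c(n,\e)>0$ such that every closed oriented hyperbolic $n$-manifold with
$$\lambda_1(M)\ge k(n-1-k)+\e\qquad\text{and}\qquad\lambda_k^*(M)\ge\e$$
satisfies $h_k(M)\ge c$.
\end{thm}

The proof works for all rank one symmetric spaces. For the Cayley hyperbolic plane, which has dimension 16, the spectral hypotheses hold automatically in the top three dimensions.

\begin{thm}\label{thm:D}
There is $c>0$ such that every closed Cayley hyperbolic manifold satisfies $h_k(M)\ge c$ for $k=13,14,15$.
\end{thm}

The closest earlier results concern codimension two. Bader and Sauer \cite{BS24} proved a uniform linear inequality in codimension two, with integer coefficients, for the finite covers of a manifold whose fundamental group has property (T). Fr\k{a}czyk and Lowe \cite{FL} filled small cycles of codimension two in Cayley hyperbolic manifolds. Theorem \ref{thm:D} reaches codimension three, with real coefficients. The idea of playing the volume growth of minimal submanifolds against the spectral gap comes from \cite{FL}. We apply it to the filling instead of the cycle, which gains a dimension. Real fillings have no lower density bound, so we replace the monotonicity formula by an estimate for a reversible diffusion along the filling.

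\begin{remark}
Consider the principal congruence covers of a closed arithmetic hyperbolic manifold defined by a quadratic form. Their injectivity radius grows logarithmically in the volume, so Theorem \ref{thm:B} gives $h_k\le C\vol^{-c}$ for $1\le k\le n/2-1$. In the same range $\lambda_1$ and $\lambda_k^*$ are bounded below \cite{BeCl}. So uniform spectral gaps do not bound $h_k$ from below in these dimensions.
\end{remark}

\begin{remark}
Three points are not settled here. We do not treat chains of non-normal subgroups, which \cite{KN} allows. For coefficients of bounded exponent, Theorem \ref{thm:A} only reduces cocycle expansion to a question about mod $p$ homology growth. Finally, $\HH^n$ itself satisfies the spectral bounds of Theorem \ref{thm:C} for every $k\ge n/2$, but for $k\le n-2$ we do not know whether closed manifolds of arbitrarily large injectivity radius do so with a fixed $\e$. If they do, then the range of $k$ in Theorem \ref{thm:B} is optimal.
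\end{remark}

\section{Curves in residual towers}

In this section $Y$ is a finite connected regular cell complex whose fundamental group $\Gamma$ is non-elementary hyperbolic, and $(Y_i)$ is a residual tower with degrees $N_i=[\Gamma:\Gamma_i]$. Distances are measured in the 1-skeleton. We construct a graph in $Y_i$ with many independent cycles and with long, well separated edges. We then show that no cycle in this graph has a small filling.

\subsection{Sparse graphs with many cycles}

We use two standard facts about hyperbolic groups \cite{Gromov87}. Fix a vertex $o$ of the universal cover $\widetilde Y$. First, $\Gamma$ contains a free subgroup $\langle a,b\rangle$ such that, for some $K\ge1$,
$$K^{-1}|w|\le d(o,wo)\le K|w|\qquad\text{for all reduced words $w$ in }a^{\pm1},b^{\pm1}.$$
Second, by stability of quasigeodesics, there is $H$ such that any geodesic from $o$ to $wo$ lies within Hausdorff distance $H$ of the set $\{w'o: w'\text{ a prefix of }w\}$.

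The \emph{middle} of a geodesic edge path $y_0,\dots,y_\ell$ is the set of vertices $y_s$ with $\ell/3\le s\le2\ell/3$.

\begin{lem}\label{lem:graph}
Fix $R$, let $L$ be sufficiently large, and put $\delta=8\cdot2^{-L}$. For all large $i$ there are a set $P$ of vertices of $Y_i$ and a family $\cE$ of geodesic edge paths with endpoints in $P$ such that:
\begin{enumerate}
\item every path in $\cE$ has length between $L/K$ and $KL$;
\item no path in $\cE$ comes within distance $3R$ of the middle of another;
\item $|\cE|-|P|\ge\delta N_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $i$ so large that $\widetilde Y\to Y_i$ preserves distances on all sets of diameter at most $10(KL+R)$. Identify $G=\Gamma/\Gamma_i$ with the orbit of the image of $o$. For each of the $2^L$ positive words $w$ of length $L$ in $a,b$, choose a geodesic from $o$ to $wo$. Projecting it and translating by $g\in G$ gives a geodesic $p(g,w)$ from $g$ to $gw$.

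Let $P\subset G$ contain each element independently with probability $\delta$. Call $p(g,w)$ \emph{present} if both its endpoints lie in $P$. Call it \emph{good} if it is present and no other present path comes within $3R$ of its middle. Condition on $p=p(g,w)$ being present, and consider the other paths $p'=p(g',w')$ that come within $3R$ of its middle. The implied constants below may depend on $R$ but not on $L$.

Such a path $p'$ is determined by $w'$, by a prefix $w''$ of $w'$, and by the point $g'w''$, which we may take within $3R+H$ of the middle of $p$. So there are $O(L^22^L)$ of them. The probability that one with no endpoint in $\{g,gw\}$ is present is therefore $O(L^22^L\delta^2)=O(L^22^{-L})$.

Suppose next that $p'$ shares an endpoint with $p$, and lift both paths from that endpoint. They follow two segments of length $L$ with a common endpoint in one copy of the Cayley tree of $\langle a,b\rangle$. The second segment passes within tree distance $O(1)$ of a point of the first which is at distance at least $L/(3K^2)-O(1)$ from both of its ends. For large $L$, this is impossible if the initial point of one path is the terminal point of the other, because a product of positive words is reduced. Hence $w$ and $w'$ have a common prefix or a common suffix of length at least $L/(3K^2)-O(1)$. Since $w'\ne w$, the other endpoint of $p'$ is not in $\{g,gw\}$. The probability that such a path is present is therefore $O(2^{L-L/(3K^2)}\delta)=O(2^{-L/(3K^2)})$.

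For large $L$, it follows that a present path is good with probability at least $1/2$. Let $\cE$ be the family of good paths. Then
$$\E\big(|\cE|-|P|\big)\ge\tfrac12N_i2^L\delta^2-N_i\delta=3\delta N_i,$$
so some choice of $P$ has all three properties.
\end{proof}

\subsection{Slicing a filling}

The lower bound on fillings in the next proof is a cellular form of the classical estimate of area by two distance functions; compare \cite{Gromov83}.

\begin{thm}[cf.\ Theorem \ref{thm:A}]\label{thm:curves}
Suppose there is $C$ such that every 1-boundary $z$ over $\cA$, in every $Y_i$, bounds a 2-chain $S$ with $|S|\le C|z|$. Let $F=\Q$ if $\cA$ has unbounded exponent, or let $F=\F_p$ if $\cA$ has an element of order $p$. Then $\liminf_ib_1(Y_i;F)/N_i>0$.
\end{thm}

\begin{proof}
Let $D$ bound the number of edges of a 2-cell. Fix an integer $R>\max\{D,4K^2D^2C\}$, and apply Lemma \ref{lem:graph} with $L\ge12K$. We claim that $b_1(Y_i;F)\ge\delta N_i$ for all large $i$.

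Suppose not. The abstract graph with vertex set $P$ and edge set $\cE$ has a cycle space of dimension at least $\delta N_i$. So it has a nonzero cycle $(c_p)_{p\in\cE}$ such that $\sum c_pp$ is a boundary over $F$. If $F=\Q$, pass to a multiple which has integer coefficients $c_p$ and is a boundary over $\Z$, and choose $\alpha\in\cA$ of order greater than $\max|c_p|$. If $F=\F_p$, choose $\alpha$ of that prime order. In both cases $z=\sum(c_p\alpha)p$ is a boundary over $\cA$, and $c_p\alpha\neq0$ whenever $c_p\ne0$. Let $q\geq1$ be the number of paths with $c_p\ne0$. Then $|z|\le qKL$.

Let $S$ be any filling of $z$. Fix a path $p=(y_0,\dots,y_\ell)$ with $c_p\neq0$, and let $f=d(y_0,\cdot)$. For $y_s$ in the middle of $p$ and an integer $1\le t\le R$, define an integral 1-cochain $\gamma_{s,t}$ as follows. It equals $d\mathbf 1_{\{f>s\}}$ on edges contained in the ball $B(y_s,t)$, and it vanishes on all other edges. It takes the value 1 on $p$ and vanishes on the other members of $\cE$. Hence
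$$\langle d\gamma_{s,t},S\rangle=\langle\gamma_{s,t},z\rangle=c_p\alpha\ne0,$$
and the support of $S$ contains a cell $\sigma$ with $d\gamma_{s,t}(\sigma)\ne0$.

Such a cell has an edge in $B(y_s,t)$ on which $f$ passes from $s$ to $s+1$. It also has a vertex outside $B(y_s,t)$, since $\gamma_{s,t}$ is a coboundary inside that ball. A given cell therefore arises for at most $D$ values of $s$, and for each of these, for at most $D$ values of $t$. Cells arising from different paths are distinct, by property (2) of Lemma \ref{lem:graph} and the inequality $2R+D\le3R$. Thus
$$|S|\ge q\Big(\frac L{3K}-1\Big)\frac R{D^2}\ge\frac{qLR}{4KD^2}>CqKL\ge C|z|.$$
This holds for every filling of $z$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:A}]
Let $Y$ be the dual cell structure on $M$. Poincar\'e duality preserves supports and turns $(n-2)$-cocycle expansion into the hypothesis of Theorem \ref{thm:curves}. By \cite[Theorem 1]{KN} the group $\Gamma$ is hyperbolic, and it is non-elementary by assumption. This proves (2). Part (1) follows from L\"uck's theorem \cite{Lueck94} that $b_1(M_i;\Q)/N_i\to b_1^{(2)}(\Gamma)$.

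The groups in the corollary are not virtually cyclic, and their first $\ell^2$-Betti numbers vanish. For hyperbolic manifolds and, using geometrization, for aspherical 3-manifolds, see \cite{Lueck02}; for property (T) see \cite{BV}. For the last assertion it remains to consider a group $\cA$ with an element of prime order $p$. Then $H^1(M_i;\cA)=0$ forces $b_1(M_i;\F_p)=0$, which contradicts (2).
\end{proof}

\section{Below the middle dimension}

\subsection{Currents and duality}

From now on, forms and multivectors carry their Euclidean norms, and $\bM(T)=\sup\{T(\omega):\|\omega\|_\infty\le1\}$. Using the comass instead would change $h_k$ only by a dimensional factor. A current of finite mass has the form $T=\xi\mu$, where $\mu$ is a measure of total mass $\bM(T)$ and $\xi$ is a field of unit multivectors, not necessarily simple. We write $V=\vol(M)$.

The following duality is classical \cite{Federer}. For curves, duality of this kind is combined with the Hodge decomposition in \cite{Rudd26}.

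\begin{lem}\label{lem:dual}
Let $z$ be a $k$-boundary of finite mass. Then the infimum defining $\Fill(z)$ is attained, and
$$\Fill(z)=\sup\{z(\omega):\omega\text{ a smooth $k$-form},\ \|d\omega\|_\infty\le1\}.$$
The supremum may be restricted to coexact forms.
\end{lem}

\begin{proof}
Since $z$ vanishes on closed forms, $d\omega\mapsto z(\omega)$ is a well defined functional on smooth exact forms. The fillings of $z$ of finite mass are exactly its bounded extensions to continuous $(k+1)$-forms, so the first two claims follow from the Hahn--Banach theorem. The last follows from the Hodge decomposition.
\end{proof}

\subsection{Random boundaries}

We will add up many copies of one compactly supported boundary, with random signs. The outer part of each copy has large mass but small $L^2$-norm, so the outer parts mostly cancel, while the cores survive. In this subsection implied constants depend only on $n$, and $M_{\ge R}$ is the set where the injectivity radius is at least $R$.

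\begin{lem}\label{lem:points}
Suppose that $M$ is hyperbolic, $\vol(M_{\ge R})\ge V/2$ and $\rho\ge2$. There are $m\gtrsim Ve^{-(n-1)\rho}$ points $p_j\in M_{\ge R}$ such that the balls $B(p_j,\rho)$ have multiplicity $O(\rho)$.
\end{lem}

\begin{proof}
Take a Poisson process on $M_{\ge R}$ whose intensity $t$ is the reciprocal of the volume of a ball of radius $\rho+1$ in $\HH^n$. Any ball of radius $\rho+1$ in $M$ contains $N$ or more of its points with probability at most $1/N!$. Call a point $p$ of the process \emph{crowded} if some point of $B(p,\rho)$ lies within $\rho$ of $N$ other points of the process. The ball $B(p,\rho)$ is covered by $O(e^{(n-1)\rho})$ unit balls. So, by the Mecke formula, the expected number of crowded points is
$$O\big(t\vol(M_{\ge R})\,e^{(n-1)\rho}/N!\big).$$
For a suitable $N=O(\rho)$ this is at most $t\vol(M_{\ge R})/2$. Some realization then has at least $tV/4$ points that are not crowded, and their balls have multiplicity at most $N$.
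\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $a=(n-1)/2-k\ge0$. Let $x_1,\dots,x_n$ be the coordinates of the Poincar\'e ball, let $r$ be the hyperbolic distance to the origin, and let $B(r)$ be the ball of radius $r$. Consider the forms
$$\eta=dx_1\wedge\dots\wedge dx_k,\qquad\beta=x_{k+1}\,dx_{k+2}\wedge\dots\wedge dx_n.$$
The pair $\eta,d\beta$ is of the kind used to detect $L^p$-cohomology of $\HH^n$; compare \cite{Pansu}. Since $|dx_i|\le2e^{-r}$,
$$|\eta|\lesssim e^{-kr},\qquad|\beta|\lesssim e^{-(n-k-1)r},\qquad|d\beta|\lesssim e^{-(n-k)r}.$$

If $a>0$, set $\rho=aR/(a+1)$ and $R'=R-1$. If $a=0$, set $\rho=\log R$ and $R'=R/2$. For large $R$ we have $2\le\rho\le R'$. Choose radial cutoffs $\chi$ and $\psi$ with values in $[0,1]$ as follows. The function $\chi$ equals 1 on $B(\rho-1)$, has compact support in $B(\rho)$, and satisfies $|d\chi|\le2$. The function $\psi$ equals 1 on $B(R')$, has compact support in $B(R)$, and satisfies $|d\psi|\le2/(R-R')$. Put $\omega_0=\chi\eta$ and $\zeta_0=d(\psi\beta)$.

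The form $\omega_0\wedge\zeta_0$ is $\chi$ times the Euclidean volume form, and spheres have area $O(e^{(n-1)r})$. Hence
\begin{gather*}
\int\omega_0\wedge\zeta_0\gtrsim1,\qquad\|d\omega_0\|_\infty\lesssim e^{-k\rho},\qquad\int_{B(\rho)}|\zeta_0|\lesssim\rho e^{(k-1)\rho},\\
\Big(\int_{\HH^n\setminus B(\rho)}|\zeta_0|^2\Big)^{1/2}\lesssim e^{-(a+1)\rho}+E.
\end{gather*}
The term $E$ comes from $d\psi\wedge\beta$. It equals $e^{-aR}$ if $a>0$ and $R^{-1/2}$ if $a=0$.

Take the points $p_1,\dots,p_m$ of Lemma \ref{lem:points}. Transplant $\omega_0$ and $\zeta_0$ by orientation preserving isometries $B(R)\to B(p_j,R)$ to obtain forms $\omega_j$ and $\zeta_j$ on $M$. Choose independent uniform signs $\e_j$, and set
$$\omega=\sum_j\e_j\omega_j,\qquad z(\varphi)=\int_M\varphi\wedge\sum_j\e_j\zeta_j.$$
Each $\zeta_j$ is exact, so $z$ is a $k$-boundary. For every choice of signs, $\|d\omega\|_\infty\lesssim\rho e^{-k\rho}$. Independence gives $\E\,z(\omega)\gtrsim m$.

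To estimate $\bM(z)=\|\sum\e_j\zeta_j\|_1$, split each $\zeta_j$ into its parts inside and outside $B(p_j,\rho)$. We use the triangle inequality for the inner parts, and Cauchy--Schwarz and independence for the outer parts. Since $V/m\lesssim e^{(n-1)\rho}=e^{2(a+k)\rho}$, this gives
$$\E\,\bM(z)\lesssim m\rho e^{(k-1)\rho}+\sqrt{Vm}\,\big(e^{-(a+1)\rho}+E\big)\lesssim me^{k\rho}\big(\rho e^{-\rho}+e^{a\rho}E\big).$$
For every choice of signs, $h_k(M)\,z(\omega)\le\|d\omega\|_\infty\,\bM(z)$. Taking expectations,
$$h_k(M)\lesssim\rho^2e^{-\rho}+\rho e^{a\rho}E.$$
Substituting the values of $\rho$ and $E$ proves the theorem.
\end{proof}

\section{Minimal fillings and the spectral gap}

Let $X$ be a hyperbolic space over the reals, complex numbers, quaternions or octonions, and accordingly let $d=1,2,4$ or $8$. Let $n$ be its real dimension, and normalize the maximum of the sectional curvature to be $-1$. Put
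$$Q=n+d-2,\qquad\kappa=k+\max\{0,\,k-(n-d)\}.$$
Here $Q$ is the volume entropy of $X$, and $\kappa\le Q$ is the growth rate of minimal $(k+1)$-dimensional submanifolds found in \cite{Anderson,FL}. For $X=\HH^n$ we have $Q=n-1$ and $\kappa=k$.

\begin{thm}[cf.\ Theorem \ref{thm:C}]\label{thm:buser}
Let $Q/2<\theta<\kappa$ and $\lambda>0$. There is $c=c(X,k,\theta,\lambda)>0$ such that every closed oriented manifold $M=\Gamma\backslash X$ with
$$\lambda_1(M)\ge\theta(Q-\theta)\qquad\text{and}\qquad\lambda_k^*(M)\ge\lambda$$
satisfies $h_k(M)\ge c$.
\end{thm}

Theorem \ref{thm:C} follows by taking $\theta$ slightly smaller than $k$. For the rest of this section, $M$ satisfies the hypotheses of Theorem \ref{thm:buser} and $s=(\theta+\kappa)/2$. Constants $C$ depend only on $X,k,\theta,\lambda$. Functions and measures on $M$ are lifted to $X$ without change of notation. \emph{All balls $B(x,r)$ are taken in $X$}, and $v(r)$ denotes their volume.

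\subsection{Two estimates on the symmetric space}

Call a symmetric endomorphism $P$ of a tangent space \emph{admissible} if $0\le P\le I$ and $\tr P=k+1$. The admissible endomorphisms form a convex set.

\begin{lem}\label{lem:hess}
Let $r$ be the distance from a point of $X$, let $P$ be admissible, and put $c_0=s\min\{k+1,\kappa-s\}>0$. Then
$$\tr(P\Hess\cosh^{-s}r)\le-c_0\cosh^{-s}r,\qquad\tr(P\Hess\cosh r)\le2n\cosh r.$$
\end{lem}

\begin{proof}
On the orthogonal complement of $\partial_r$, the Hessian of $r$ has the eigenvalue $\coth r$ with multiplicity $n-d$, and the eigenvalue $\coth r+\tanh r$ on a subspace $W$ of dimension $d-1$. Write $\tau=\tanh r$ and $p=\langle P\partial_r,\partial_r\rangle$, and let $w$ be the trace of $P$ on $W$. For any real $\sigma$,
$$\frac{\tr(P\Hess\cosh^\sigma r)}{\cosh^\sigma r}=\sigma(k+1+\tau^2w)+\sigma(\sigma-1)\tau^2p.$$
The case $\sigma=1$ gives the second inequality. Admissibility implies $p\le1$ and $w\ge\kappa-k$. So for $\sigma=-s$ the right-hand side is at most
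$$-s\big((1-\tau^2)(k+1)+\tau^2(\kappa-s)\big)\le-c_0.\qedhere$$
\end{proof}

For $u\in L^2(M)$, let $K_Ru(x)=\int_{B(x,R)}e^{-sd(x,y)}u(y)\,dy$.

\begin{lem}\label{lem:kernel}
There is a constant $C_1$, independent of $R$ and $M$, such that
$$\langle K_Ru,u\rangle\le C_1\|u\|_2^2+\frac{v(R)}V\Big(\int_Mu\Big)^2.$$
\end{lem}

\begin{proof}
We use standard facts about spherical functions \cite[Chapter IV]{Helgason}. On an eigenfunction with eigenvalue $\sigma(Q-\sigma)$, the operator $K_R$ acts by the scalar $\int_{r\le R}e^{-sr}\phi_\sigma(r)\,d\!\vol$, where $\phi_\sigma$ is the spherical function. For nonconstant eigenfunctions we may take $Q/2\le\operatorname{Re}\sigma\le\theta$. Then $|\phi_\sigma(r)|\le\phi_\theta(r)\le Ce^{-(Q-\theta)r}$, so the scalar is at most $C\int_0^\infty e^{(\theta-s)r}dr$. On constants it is at most $v(R)$.
\end{proof}

\subsection{The first variation}

A \emph{minimal filling} is a $(k+1)$-current $S=\xi\mu$ such that $\bM(\partial S)<\infty$ and $\bM(S)=\Fill(\partial S)$.

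\begin{lem}\label{lem:smooth}
Let $S=\xi\mu$ be a minimal filling. There are smooth positive functions $m_\e$ and smooth fields $P_\e$ of positive definite admissible endomorphisms such that, as $\e\to0$, the measures $m_\e\vol$ converge weakly to $\mu$ and
$$\limsup_{\e\to0}\int_M|\dv(m_\e P_\e)|\le\bM(\partial S).$$
\end{lem}

\begin{proof}
Define $P$ by $\langle Pv,w\rangle=\langle\iota_v\xi,\iota_w\xi\rangle$. Since $|\xi|=1$, it is admissible. Let $Y$ be a smooth vector field with flow $\Phi_t$. The derivative of $\bM((\Phi_t)_*S)=\int|(\Phi_t)_*\xi|\,d\mu$ at $t=0$ is $\int\langle P,\nabla Y\rangle\,d\mu$. Subtracting from $(\Phi_t)_*S$ the current swept out by $\partial S$ gives another filling of $\partial S$. The swept current has mass at most $(|t|+o(t))\|Y\|_\infty\bM(\partial S)$. Minimality, applied for both signs of $t$, gives
\begin{equation}\label{eq:var}
\Big|\int\langle P,\nabla Y\rangle\,d\mu\Big|\le\|Y\|_\infty\,\bM(\partial S).
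\end{equation}

For $\e$ less than the injectivity radius of $M$, let $J_\e$ be the operator that averages tensors against a smooth radial probability kernel of radius $\e$, using parallel transport along geodesics. It is self-adjoint and does not increase sup norms. Moreover
$$\|\nabla J_\e Y-J_\e\nabla Y\|_\infty\le C\e\|Y\|_\infty.$$
To see this, integrate by parts in $J_\e\nabla Y$. The terms in which the derivative falls on the radial kernel cancel, because parallel transport carries $\nabla_xd(x,y)$ to $-\nabla_yd(x,y)$. In the remaining terms it falls on the parallel transport, whose covariant derivatives are $O(\e)$.

Now put $m_\e=J_\e\mu+\e$ and $m_\e P_\e=J_\e(P\mu)+\e\frac{k+1}nI$. Then $P_\e$ is positive definite, and it is admissible by convexity. Applying \eqref{eq:var} to $J_\e Y$ gives $\|\dv(m_\e P_\e)\|_1\le\bM(\partial S)+C\e\bM(S)$.
\end{proof}

\subsection{Minimal fillings are spread out}

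The next proposition is the main step. It says that the density of a minimal filling is bounded in $L^2$ by its mean, up to an error controlled by the boundary.

\begin{prop}\label{prop:spread}
Let $S=\xi\mu$ be a minimal filling, and let $f(x)=\mu(B(x,1))$. For every $A>0$,
$$\int_Mf\min\{f,A\}\le C\Big(\frac{\bM(S)^2}V+A\,\bM(\partial S)\Big).$$
\end{prop}

\begin{proof}
Take the balls to be open. By Lemma \ref{lem:smooth} and Fatou's lemma, it is enough to prove the following smooth statement. Let $m>0$ be smooth, let $P$ be smooth, positive definite and admissible, and put
$$\nu=m\vol,\qquad f(x)=\nu(B(x,1)),\qquad b=m^{-1}\dv(mP).$$
Then $\int_Mf\min\{f,A\}\le C\big(\nu(M)^2/V+A\int_M|b|\,d\nu\big)$.

\emph{The diffusion.} The elliptic operator
$$\cL\varphi=m^{-1}\dv(mP\nabla\varphi)=\tr(P\Hess\varphi)+\langle b,\nabla\varphi\rangle$$
is symmetric with respect to $\nu$. It generates a diffusion on $X$, which is the lift of a conservative diffusion on $M$ with stationary measure $\nu$. Kill this diffusion at the rate $Q|b|$, and let $q_t(x,dy)$ be the resulting transition kernel on $X$. The measure $\nu(dx)\,q_t(x,dy)$ is symmetric and $\Gamma$-invariant. By stationarity, the killing probability $\ell_t(x)=1-q_t(x,X)$ satisfies
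\begin{equation}\label{eq:loss}
\int_M\ell_t\,d\nu\le tQ\int_M|b|\,d\nu.
\end{equation}

If $\varphi>0$ and $(\cL-Q|b|)\varphi\le c\varphi$, then $\int\varphi(y)\,q_t(x,dy)\le e^{ct}\varphi(x)$, by It\^o's formula and Fatou's lemma. Both functions in Lemma \ref{lem:hess} satisfy $|\nabla\varphi|\le Q\varphi$, so the killing term absorbs the drift. That lemma therefore gives
\begin{align}
q_t\big(x,B(y,1)\big)&\le Ce^{-c_0t}e^{-sd(x,y)},\label{eq:near}\\
q_t\big(x,X\setminus B(x,R)\big)&\le e^{2nt}/\cosh R=1/4,\label{eq:far}
\end{align}
where the last equality defines $R=R(t)$.

\emph{A symmetric kernel.} Define
$$\pi(x,y)=\frac1{v(1)}\int_{B(x,1)}q_t\big(x',B(y,1)\big)\,d\nu(x').$$
This function is symmetric in $x$ and $y$. So \eqref{eq:near}, used in both orders, gives
\begin{equation}\label{eq:upper}
\pi(x,y)\le C_2e^{-c_0t}e^{-sd(x,y)}\min\{f(x),f(y)\},
\end{equation}
with $C_2$ independent of $t$. On the other hand, \eqref{eq:far} and Fubini's theorem give
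\begin{equation}\label{eq:lower}
\int_{B(x,R+2)}\pi(x,y)\,dy\ge\frac34f(x)-\int_{B(x,1)}\ell_t\,d\nu.
\end{equation}

\emph{Using the spectral gap.} Put $f_A=\min\{f,A\}$ and $u=\sqrt{ff_A}$. We have
$$f_A(x)\min\{f(x),f(y)\}\le u(x)u(y).$$
If $f(y)\ge f(x)$, this holds because the left side is $u(x)^2$. Otherwise it is equivalent to $f_A(x)/f(x)\le f_A(y)/f(y)$, which is also true.

Multiply \eqref{eq:lower} by $f_A(x)$, integrate over $M$, and use \eqref{eq:loss} and \eqref{eq:upper}. We obtain
$$\frac34\|u\|_2^2\le C_2e^{-c_0t}\langle K_{R+2}u,u\rangle+Av(1)tQ\int_M|b|\,d\nu.$$
Fix $t>0$ so that $C_1C_2e^{-c_0t}\le1/4$. This is possible because $C_1$ does not depend on $R$. Since $\int_Mu\le\int_Mf=v(1)\nu(M)$, Lemma \ref{lem:kernel} gives
$$\frac12\|u\|_2^2\le C\frac{\nu(M)^2}V+CA\int_M|b|\,d\nu.\qedhere$$
\end{proof}

\subsection{Truncating a calibration}

It remains to use the gap on coexact forms. It bounds the dual form of Lemma \ref{lem:dual} only in $L^2$. Proposition \ref{prop:spread} lets us cut this form off where it is large.

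\begin{proof}[Proof of Theorem \ref{thm:buser}]
Let $z\ne0$ be a $k$-boundary of finite mass with minimal filling $S=\xi\mu$. Scale so that $\bM(S)=V$, and write $\bM(z)=hV$. We must bound $h$ from below. By Lemma \ref{lem:dual}, there is a smooth coexact $k$-form $\omega$ with $\|d\omega\|_\infty\le1$ and $z(\omega)\ge V/2$. It satisfies $\|\omega\|_2^2\le V/\lambda$.

Consider the smooth function on $M$ given by
$$F(x)=1+\int_X\frac{|\omega(y)|}{\cosh^{Q+1}d(x,y)}\,dy.$$
It satisfies $|dF|\le(Q+1)F$. The kernel is symmetric and integrable, so $\|F\|_2^2\le CV$. Since $d^*\omega=0$, the interior estimate for the elliptic operator $d+d^*$ on unit balls of $X$ gives
$$|\omega(x)|\le C\Big(\|d\omega\|_\infty+\int_{B(x,1)}|\omega|\Big)\le CF(x).$$

Let $A\ge3$ and $F_A=\min\{F,A\}$. Choose a smooth function $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta(0)=1$, with $\vartheta=0$ on $[1,\infty)$, and with $|\vartheta'|\le2$. Put $\chi=\vartheta(\log F/\log A)$. Then
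$$|\chi\omega|\le CA,\qquad\big|d\big((1-\chi)\omega\big)\big|\le(1-\chi)+|d\chi||\omega|\le\frac{CF_A}{\log A}.$$
Therefore
\begin{equation}\label{eq:cut}
\frac V2\le z(\chi\omega)+S\big(d((1-\chi)\omega)\big)\le CAhV+\frac C{\log A}\int_MF_A\,d\mu.
\end{equation}

Let $f(x)=\mu(B(x,1))$ and $f_A=\min\{f,A\}$. Since $\log F_A$ is $(Q+1)$-Lipschitz, we have $\int_MF_A\,d\mu\le C\int_MF_Af$. Where $f\le A$ we have $F_Af\le F^2+ff_A$, and where $f>A$ we have $F_Af\le ff_A$. So Proposition \ref{prop:spread} gives
$$\int_MF_A\,d\mu\le CV(1+Ah).$$
Substituting this into \eqref{eq:cut}, we find a constant $C_3\geq1$, independent of $A$, with
$$\frac12\le C_3Ah+\frac{C_3}{\log A}.$$
Taking $A=e^{4C_3}$ gives $h\ge1/(4C_3A)$.
\end{proof}

\section{Cayley hyperbolic manifolds}

Let $X=G/K$ be the Cayley hyperbolic plane, with $G=F_4^{-20}$. Then $n=16$, $d=8$ and $Q=22$. For $k=13,14,15$ we have $\kappa=18,20,22$ respectively. The isometry group $G$ is connected, so all quotients are orientable. We need two results from representation theory.

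\begin{thm}[Kostant \cite{Kostant}; see also \cite{Corlette}]\label{thm:kostant}
Every closed Cayley hyperbolic manifold satisfies $\lambda_1\ge96=16\,(22-16)$.
\end{thm}

\begin{thm}[Bader--Sauer \cite{BS23,BS25}]\label{thm:T3}
For every unitary representation $\mathcal H$ of $G$, the continuous cohomology $H^j_c(G,\mathcal H)$ vanishes for $j=1,2,3$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Theorem \ref{thm:kostant}, the first hypothesis of Theorem \ref{thm:buser} holds with $\theta=16$, and $11<16<\kappa$. It remains to bound $\lambda_k^*$ from below. Put $j=16-k\in\{1,2,3\}$. The operator $\star d$ shows that $\lambda_k^*=\lambda_{j-1}^*$.

Suppose there are closed manifolds $M_i=\Gamma_i\backslash X$ and coexact eigenforms $\alpha_i$ of degree $j-1$, of unit norm, whose eigenvalues tend to zero. Let $\mathcal H=\bigoplus_iL^2(\Gamma_i\backslash G)$. By the van Est isomorphism \cite{BW}, the complex of Fr\'echet spaces $\Hom_K(\Lambda^\bullet\mathfrak p,\mathcal H^\infty)$ computes $H^\bullet_c(G,\mathcal H)$. It contains the de Rham complex of each $M_i$ as an orthogonal summand. By Theorem \ref{thm:T3}, the differential into degree $j$ has closed range, so it is open onto its image.

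The forms $d\alpha_i$ tend to zero in $L^2$. Their $K$-types lie in a fixed finite set, and their Casimir eigenvalues are bounded by Kuga's lemma. Hence they tend to zero in the Fr\'echet topology, and so they have primitives that tend to zero. This is impossible, because the primitive of $d\alpha_i$ of least norm is $\alpha_i$. Thus $\lambda_k^*$ is uniformly bounded below, and Theorem \ref{thm:buser} applies.
\end{proof}

\end{document}
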